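# Breathing, Rebound and Collapse near a Parity Breaking Front Bifurcation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A front facing a no-flux wall is studied in the sharp-front limit of a bistable activator-inhibitor model. Near the parity breaking front bifurcation we prove that every front that does not touch the wall comes to rest, converges to a unique breathing cycle, or escapes. The cycle appears in a supercritical Hopf bifurcation and stays stable until its amplitude diverges, exactly at the front bifurcation. In a disk of large radius $L$, with a slowly diffusing inhibitor, a circular spot collapses before that bifurcation is reached. The threshold is displaced by terms of order $L^{-1}$ and $L^{-4/3}$, which we compute.

---

A chemical front can oscillate in a medium whose local kinetics do not. Haim *et al.* [1] saw a spot in a disk-shaped reactor pass from rest to breathing and then to collapse. They attributed this sequence to the interaction of the front with the wall near a parity breaking (Ising-Bloch) front bifurcation [2]. Their argument uses a quasistatic relation between speed and wall distance in one dimension. As they point out, the oscillations do not follow that relation.

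The local Hopf bifurcation of fronts and pulses is well understood [3]. Reduced equations of motion have been derived for circular fronts [4], for fronts near Dirichlet walls [5], and for slow pulses and fronts [6]. Finite oscillations have been treated asymptotically for a nearly uniform inhibitor [7]. Closest to our problem are the equations for two interacting fronts of Mimura *et al.* [8] and of Nishi, Nishiura and Teramoto [9]. These reproduce breathers, and those of [9] give the correct order of the Hopf and pitchfork bifurcations. To our knowledge, the breathing cycle has not been shown to exist, to be unique, or to attract over the whole range from onset to rebound. Nor has the collapse threshold in a disk been determined.

Here we prove these properties in a full neighborhood of the Ising-Bloch point and locate the collapse in a large disk. We first state the results. We then reduce the dynamics to a plane, classify its closed orbits, and finally add curvature.

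The model of [1] is

$$u_t=u-u^3-v+\nabla^2u,\qquad v_t=\epsilon(u-a_1v-a_0)+\delta\nabla^2v .\tag{1}$$

As in [1], we take $\epsilon/\delta\to0$, with $u=\pm1-v/2$ away from the front and front speed $-3v/\sqrt2$. We keep the full time dependence of $v$. Put $q^2=a_1+1/2$, and measure time, length and $v$ in units of $1/\epsilon q^2$, $\sqrt{\delta/\epsilon}/q$ and $1/q^2$. A front at distance $d(t)$ from the wall obeys

$$v_t=v_{xx}-v+\operatorname{sgn}(d-x)+b,\qquad v_x(0,t)=0,\qquad \tau\dot d=-v(d,t),\tag{2}$$

where $b=-a_0>0$ and $\tau=q^3\sqrt{2\epsilon\delta}/3$. Write $c=\dot d$ and $\beta=\frac12-\tau$. The Ising-Bloch point is $\beta=b=0$. By a *solution* we mean one with bounded $v$ whose front never touches the wall. There is one stationary front, at $d_0=\frac12\ln(1/b)$.

The speeds of a free front are the zeros of

$$Q(c)=F(c)-\tau c-b,\qquad F(c)=c/\sqrt{c^2+4}.\tag{3}$$

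There is exactly one negative zero, $c_-$. Positive zeros exist if and only if $\beta>0$ and $b\le b_*$. The front bifurcation occurs at $b=b_*$, with double zero $c_*$, where

$$b_*=\big[1-(2\tau)^{2/3}\big]^{3/2},\qquad c_*=2\big[(2\tau)^{-2/3}-1\big]^{1/2}.\tag{4}$$

We also set $K=4/[3c_*(2\tau)^{5/3}]$.

**Theorem 1.** *There is a function*

$$\beta_H(b)=-b\left(d_0-\tfrac76\right)+O(b^{1.9})\tag{5}$$

*such that the following holds for all sufficiently small $|\beta|$ and $b>0$.*

*(a) If $\beta\le\beta_H$, every solution converges to the stationary front.*

*(b) If $\beta>\beta_H$ and $Q$ has no positive zero, there is exactly one nonconstant periodic solution, up to time shifts. Every solution converges either to the unstable stationary front or, exponentially, to a time shift of this cycle.*

*(c) If $Q$ has a positive zero, every solution either converges to the unstable stationary front or escapes: $d\to\infty$ and $c$ tends to a positive zero of $Q$.*

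*As $b\to0$ and $(\beta-\beta_H)/b\downarrow0$, the squared amplitude of $d$ on the cycle is asymptotic to $2(\beta-\beta_H)/b$. As $b\downarrow b_*$ at fixed $\beta>0$, the maximal distance and the period satisfy*

$$d_{\max}\sim\frac{\pi}{\sqrt{K(b-b_*)}},\qquad T\sim\Big(\frac1{c_*}+\frac1{|c_-|}\Big)d_{\max}.\tag{6}$$

No relation between the sizes of $\beta$ and $b$ is assumed, and the initial state need not be close to a slow front.

A circular spot of radius $R=L-d$ in a disk of radius $L$ obeys

$$v_t=v_{rr}+\frac{v_r}{r}-v+\operatorname{sgn}(r-R)+b,\qquad v_r(L,t)=0,\qquad \tau\dot R=v(R,t)-\frac\sigma R,\tag{7}$$

with $\sigma=\tau/\delta$. We hold the spot at $R=L/2$ for $t<0$ and then release it. Let $-z_1\approx-2.338$ be the first zero of the Airy function $\mathrm{Ai}$.

**Theorem 2.** *Fix $\delta<1$, then a sufficiently small $\beta>0$, and a real number $z$. Let $L\to\infty$ with*

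$$b=b_*+\frac{\sigma-\tau}{L}+\frac{z}{K\Lambda^2},\qquad \Lambda=\Big[\frac{L^2}{K(\sigma-\tau)}\Big]^{1/3}.\tag{8}$$

*If $z>z_1$, the spot rebounds from the wall forever. Every inward excursion has depth $(\xi_z+o(1))\Lambda$, where $\xi_z$ is the first positive zero of the solution of $\phi''=(\xi-z)\phi$, $\phi(0)=0$, $\phi'(0)=1$.*

*If $z<z_1$, the spot rebounds once and shrinks to a radius $R_1(\delta)$ independent of $L$. If in addition $\delta<2/\pi$, it vanishes in finite time.*

We begin the proofs by eliminating $v$, a standard step in interface dynamics [10]. Let $\Delta_s=d(t)-d(t-s)$. Duhamel's formula with an image source gives

$$\tau c=-b+\mathcal F+\mathcal W,\qquad 
\mathcal F=\int_0^\infty e^{-s}\operatorname{erf}\frac{\Delta_s}{2\sqrt s}\,ds,\qquad
\mathcal W=\int_0^\infty e^{-s}\operatorname{erfc}\frac{2d-\Delta_s}{2\sqrt s}\,ds.\tag{9}$$

This is exact for solutions defined at all times. Initial data at $t=0$ add a term $O(e^{-t})$. Both integrals increase with $\Delta_s$, and $\mathcal W>0$. For $\Delta_s=cs$ they equal $F(c)$ and

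$$W(d,c)=[1+F(c)]\,e^{-(\sqrt{c^2+4}-c)d}.$$

Given any $\kappa,D>0$, we claim that for small $|\beta|$ and $b$ every solution eventually satisfies

$$|c|<\kappa/2,\qquad d>D+1.\tag{10}$$

Indeed, $c$ is bounded, and Fatou's lemma in (9) gives $Q(\liminf c)\le0$. Hence $\liminf c\ge c_-$, and $c_-\to0$ as $(\beta,b)\to0$. If $l=\liminf d$ is finite, choose times along which $d\to l$ and $c\to0$. Then

$$0\ge-b+F(c_-)+W(l,c_-)=\tau c_-+W(l,c_-),$$

so $l$ is large. Finally $Q(\limsup c)\ge-e^{-2l}$, which makes $\limsup c$ small. For a solution defined at all times, the same argument with infima and suprema gives (10) for every $t$.

A front whose past has $c>-1$ never touches the wall. It cannot reach $c=-1$, because $Q(-1)>0$. At $d=0$ it would therefore have $\tau c\ge1-b+2F(-1)>0$.

We next reduce (9) to a plane. Let $\mathcal F_1$ be the part of $\mathcal F$ linear in $c$, and write (9) as

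$$c/2-\mathcal F_1=N,\qquad N=\beta c-b+(\mathcal F-\mathcal F_1)+\mathcal W .$$

With $k=\sqrt{1+\lambda}$, the left side has Laplace symbol $\frac12-\frac1{k(k+1)}$. Its reciprocal is

$$\frac8{3\lambda}+2+\frac4{3(k+1)(k+2)} .$$

The last term is the transform of a kernel $0\le\ell(s)\le\frac43e^{-s}$ with integral $2/9$. For functions growing no faster than $e^{|t|/2}$, equation (9) is thus equivalent to

$$c=y+2N+\ell*N,\qquad \dot y=\tfrac83N.\tag{11}$$

Choose a smooth odd $\chi$ with $\chi(c)=c$ for $|c|\le\kappa$, $|\chi|\le2\kappa$ and $|\chi'|\le1$. Replace $c$ by $\chi(c)$ inside $N$ and in $\dot d=c$. Cut $\mathcal W$ off smoothly between $d=D$ and $d=D-1$, and multiply it by a bookkeeping factor $\theta\in[0,1]$. Prescribing $d(0)$ and $c(0)$ gives the fixed point problem

$$c(t)=c(0)+\tfrac83\int_0^tN\,dt'+\big[2N+\ell*N\big]_0^t .\tag{12}$$

We use the norms $\sup e^{-\gamma|t|}|c(t)|$ with $10^{-3}\le\gamma\le10^{-2}$. The terms of $N$ other than $\mathcal W$ have Lipschitz constant $O(|\beta|+\kappa^2)$. The wall term and its derivatives are $O(e^{-1.9d})$. This follows from $|\Delta_s|\le2\kappa s$ and $s+d^2/s\ge2d$, with the loss from 2 to 1.9 absorbing $\kappa$ and the weights. For fixed small $\kappa$ and large $D$, (12) is therefore a contraction in all these norms. The same holds on $t\le0$ alone.

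We use the standard smoothness result for such contractions [11]. If the nonlinearity has bounded derivatives and the admissible weights range from $\gamma$ to more than $n\gamma$, the fixed point is $C^n$ in its parameters as a map into the weakest norm. Its derivatives solve the formally differentiated equation. Here we may take $n=9$.

By uniqueness, the fixed points define a flow on the $(d,c)$ plane. In (11), $y=Y(d,c)$ and $N$ become smooth functions, with $Y_c$ close to 1. In the region $|c|\le\kappa$, $d\ge D$ we obtain

$$\dot d=c,\qquad \dot c=f(d,c).\tag{13}$$

Closed orbits in this region are exact periodic solutions of (2). Conversely, by (10), every periodic solution is such an orbit.

Every solution approaches an orbit of (13) exponentially. To see this, shift time so that (10) holds for $t\ge0$, and extend $c$ as a constant to $t<0$. The extension solves the cut-off equation with a residual added to $N$. The residual is bounded, and is $O(e^{-t/2})$ for $t>0$. Solve (11) for a correction that removes it, integrating the corrections to $y$ and $d$ from $+\infty$. The same Lipschitz bounds give a contraction in the norm $\sup e^{\gamma t}|\cdot|$. The corrected function solves (12), and the correction is $O(e^{-\gamma t})$.

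We now compute $f$. At $\theta=0$ it is independent of $d$ and vanishes wherever $Q=0$. Since $\partial_bQ=-1$, it equals $\mu Q$ with $\mu$ smooth. Equation (11) and the symmetry $(c,b)\to(-c,-b)$ give

$$\mu=\tfrac83+O(c^2+|\beta|+b),\qquad \mu_c=O(|c|+b).$$

Each $\theta$ derivative of (12) supplies a wall factor bounded by $Ce^{-1.9d(0)}e^{4\kappa|t|}$. By induction, a derivative of $f$ containing $j$ differentiations in $\theta$ is $O(e^{-1.9jd})$.

At $\beta=b=\theta=0$, and to first order in $c$, the unperturbed motion is uniform. To this order,

$$\partial_\theta N(t)=W(d+ct,c)=e^{-2d}\big[1+(d+\tfrac12-2t)c\big].$$

Insert this in $\dot c=\frac83N+2\dot N+\ell*\dot N$. Taylor's theorem then gives, at $\theta=1$ and with $w=e^{-2d}$,

$$f=\mu Q+g,\qquad g=\tfrac83w\big[1+(d-\tfrac76)c\big]+e^{-1.9d}\big(c^2g_1+\beta g_2+bg_3+e^{-1.9d}g_4\big),\tag{14}$$

where the $g_i$ are bounded in $C^5$. The leading terms are of the kind found in [6,8,9]. The uniform remainder bounds are what permit a global analysis.

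The only equilibrium is $(d_0,0)$. Its eigenvalues satisfy the linearization of (9),

$$\tau\lambda=1-b-(1+b^k)/k,$$

so they never vanish. By (14) the determinant is positive at $\beta=0$, and hence it is positive throughout. The trace is

$$\tfrac83\big[\beta+b(d_0-\tfrac76)\big]+O(\beta^2+|\beta|b^{0.95}+b^{1.9}),$$

with $\beta$ derivative close to $8/3$. Its unique zero is (5).

Reflection at the wall is controlled by the energy $H=\frac3{16}c^2+\frac12w$, for which

$$\dot H=c\left(\tfrac38f-w\right).\tag{15}$$

Suppose first that $\beta>0$ and $b\le b_*$. Then $c_*^2\sim16\beta/3$ and $\sqrt3-o(1)\le|c_-|/c_*\le2+o(1)$. Put $d_1=4\ln(1/c_*)$. The region

$$d\ge d_1,\qquad c\ge c_*+e^{-d/2}\tag{16}$$

is forward invariant. On its lower boundary $f\ge-Ce^{-d}$, while the boundary itself falls at a rate of at least $\frac12c_*e^{-d/2}$.

An orbit returning from sufficiently far enters (16). Far from the wall its speed relaxes toward $c_-$. On the way in to $d_1$, the term $g$ changes that speed by only $O(e^{-1.9d_1}/c_*)=o(c_*)$. For $d\le d_1$, equations (14) and (15) show that $H$ changes by $O(c_*^{2.9})$ per unit distance, hence by $o(c_*^2)$ in all. The orbit therefore turns once and recrosses $d_1$ with speed $|c_-|(1+o(1))>1.7c_*$.

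The main step is the following claim. *For small parameters every closed orbit is hyperbolic and attracting, and none exists when $Q$ has a positive zero.* It suffices to prove this along a subsequence of any sequence of closed orbits with $(\beta,b)\to0$.

A closed orbit surrounds $(d_0,0)$ and crosses $c=0$ exactly twice. Let $A=\max|c|$ and $E=\max w\ge b$. Both tend to zero by (10). Bendixson's criterion requires $f_c$ to vanish inside the orbit, so $|\beta|\le C(A^2+E^{0.95})$.

We also have $E\le C(A^2+b)$. Otherwise, along a subsequence, (14) would give $f\ge E/C$ within unit distance of $d_{\min}$, which forces $A^2\ge E/C$. Thus, with $\rho^2=A^2+b$, we have $|\beta|\le C\rho^{1.9}$ and

$$\begin{aligned}\tfrac38f&=w-b+\big[\beta+(d-\tfrac76)w\big]c-\tfrac1{16}c^3+O(\rho^{3.8}),\\ \tfrac38f_c&=\beta+(d-\tfrac76)w-\tfrac3{16}c^2+O(\rho^{2.9}).\end{aligned}\tag{17}$$

Consider first gentle oscillations, for which $A^2/b$ stays bounded. Set $\omega=\sqrt{16b/3}$, $X=2(d-d_0)$ and $p=2c/\omega$, and use the time $\omega t$. Then $X'=p$ and

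$$p'=e^{-X}-1+\frac\omega2\Big[\frac\beta b+\Big(d_0-\frac76+\frac X2\Big)e^{-X}-\frac{p^2}{12}\Big]p+O(b^{0.9}),$$

in $C^5$ on compact sets. This is an $O(b^{0.45})$ perturbation of the Toda oscillator with energy $h=\frac12p^2+e^{-X}-1+X$. Since $E\le Cb$, the closed orbit stays in a compact set.

Let $I(h)$ be the area inside a level curve, and let $J(h)=\int_0^hI$. Denote averages over that area by a bar. Time averaging on the level curves gives

$$\overline{e^{-X}}=1,\qquad \overline{X(1-e^{-X})}=\overline{p^2}=J/I,\qquad \bar h=h-J/I .$$

It follows that $\overline{Xe^{-X}}=h-\frac52J/I$. By Green's theorem the change of $h$ in one turn is

$$\frac\omega2I\,[\Gamma-M(h)]+O(b^{0.9}),\qquad \Gamma=\frac\beta b+d_0-\frac76,\qquad M=\frac{3J}{2I}-\frac h2.\tag{18}$$

The energy is convex, so $\sqrt I$ is concave by the Brunn-Minkowski inequality. On $[0,h]$ it lies below its tangent at $h$, which is positive at 0. Integrating the squared tangent gives $J<2I^2/(3I')$. Therefore

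$$M'=1-\frac{3JI'}{2I^2}>0,\qquad M(h)=\frac h4+O(h^2).$$

Parametrize the $X$ axis by a signed coordinate $\alpha$ with $h=\alpha^2/2$. Let $P(\alpha)$ be the return map after a full turn, so that $P(0)=0$. By (18),

$$Z(\alpha):=\frac{2\alpha\,[P(\alpha)-\alpha]}{\omega I}=\Gamma-M(\alpha^2/2)+o(1)\quad\text{in }C^2 .$$

A closed orbit gives zeros $\alpha_-<0<\alpha_+$ of $Z$. If $\alpha_+$ stays away from 0, then $M'>0$ gives $Z'(\alpha_+)<0$. If $\alpha_\pm\to0$, the same conclusion follows from $Z''\to-1/4$. So the orbit is hyperbolic and attracting. Moreover $\Gamma$ is bounded, so $\beta<0$ and $Q$ has no positive zero.

This also describes the onset. At $\beta=\beta_H$ we have $Z(0)=0$, and $Z$ has the same sign on both sides of the focus. Strict concavity then makes the focus asymptotically stable. Just above onset the trace gives $Z(0)\sim(\beta-\beta_H)/b$, and so $\alpha_\pm^2\sim8(\beta-\beta_H)/b$. The amplitude of $d$ is asymptotic to $\alpha_+/2$, which yields the stated law.

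Consider next relaxation oscillations, for which $A^2/b\to\infty$. Put $S=b+|\beta|A+A^3=o(A^2)$, $U=c/A$ and $s=8St/(3A)$. Along a subsequence,

$$\frac{-b+\beta c-c^3/16}{S}\to G(U)=-G_0+G_1U-G_3U^3,$$

where $G_0,G_3\ge0$ and $G_0+|G_1|+16G_3=1$. Split the orbit into a near arc, where $w\ge S^2/A^2$, and the remaining far arc. By (17),

$$\frac{dU}{ds}\ge G(U)-o(1)\ \text{ everywhere},\qquad \frac{dU}{ds}=G(U)+o(1)\ \text{ on the far arc}.\tag{19}$$

Every interior value in the range of $U$ is crossed downward, so $G\le0$ on the limiting range. The zeros of $G$ are isolated. Hence $U$ can rise by only $o(1)$ along the far arc, and the near arc is nonempty.

The near arc covers a distance $O(\ln(A^2/S))$. On it $H$ changes by $O(S+A^{2.9})$ per unit distance, hence by $o(A^2)$ in all. It cannot be the whole orbit, because $H\le b/2$ at $d_{\max}$. The reflection is thus asymptotically elastic.

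Since $\max|U|=1$, the far arc runs from $U=1+o(1)$ to $U=-1+o(1)$, and $E\sim3A^2/8$. The near arc lasts $O\big(SA^{-2}\ln(A^2/S)\big)=o(1)$ in the time $s$. Also, $G\le0$ on $[-1,1]$ forces $G_0>0$, since otherwise $G$ would be odd and nonzero.

Let $\nu$ be a weak limit of the time distribution of $U$, with moments $m_j$. Periodicity of $d$ gives $m_1=0$. By (19) there are two possibilities. If $G<0$ on $[-1,1]$, then $d\nu\propto dU/|G|$. Otherwise the period in $s$ diverges and $\nu$ is carried by the zeros of $G$. In both cases $m_2>0$, because $G(0)<0$.

Denote time averages by $\langle\cdot\rangle$. The identities $\langle\dot c\rangle=\langle c^2\dot c\rangle=0$ give

$$\langle w\rangle=b+O(A^{2.9}),\qquad \langle wc^2\rangle=b\langle c^2\rangle+O(A^{4.9}).$$

Jensen's inequality gives

$$0\le\langle(d-d_{\min})w\rangle\le\tfrac12\langle w\rangle\ln\big(E/\langle w\rangle\big)=o(A^2).$$

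Put $\tilde\beta=\beta+b(d_{\min}-\frac76)$, and note that $d_{\min}=O(\ln(1/A))$. Inserting these estimates in $\langle\dot H\rangle=0$ and in (17), we find

$$\frac{16\tilde\beta}{A^2}\to\frac{m_4}{m_2}\le1,\qquad \frac{6\langle f_c\rangle}{A^2}\to\frac{m_4}{m_2}-3m_2.\tag{20}$$

Since $(\tilde\beta-\beta)A=o(S)$, the first limit gives $G_1=G_3m_4/m_2$. The nontrivial Floquet exponent is $\langle f_c\rangle$, so we must show that the second limit is negative.

If $G_3=0$, then $\nu$ is uniform and the limit is $-2/5$. If $G_3>0$, the limit equals $G_3^{-1}\int G'\,d\nu$. When $G<0$ on $[-1,1]$, we have $m_4<m_2$ and so $G_1<G_3$. The integral is then a positive multiple of

$$\int_{-1}^1\frac{G'}{|G|}\,dU=\ln\frac{G_0+G_1-G_3}{G_0-G_1+G_3}<0 .$$

When $G$ has a zero in $[-1,1]$, note that $G(1)<0$. Any interior zero is the local maximum of $G$, where $U>0$ and $G'=0$. The condition $m_1=0$ then forces an atom at $U=-1$, where $G'=G_1-3G_3<0$. The integral is again negative.

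Finally, suppose these orbits had $\beta>0$ and $b\le b_*=O(c_*^3)$. Then $G_0>0$ gives $c_*\ge A/C$, and (20) gives $c_*\le(3^{-1/2}+o(1))A$. Hence $S=O(A^3)$. By (19) the far arc keeps $U\ge0.8$ over a distance of order $1/A\gg d_1$. It thus enters (16) and cannot close. This proves the claim.

The classification now follows from the Poincaré-Bendixson theorem. Two cycles cannot coexist, because an orbit between them would approach a nonattracting cycle in backward time. For the same reason no cycle surrounds an asymptotically stable equilibrium.

If $Q$ has no positive zero, then for large $d$ the acceleration $f$ is negative and bounded away from zero on $0\le c\le\kappa$. Orbits satisfying (10) are therefore bounded. This gives (a) and the convergence in (b). The cycle in (b) exists because an orbit leaving the repelling equilibrium is a solution defined at all times, and so stays in (10).

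If $Q$ has a positive zero, a nonconstant orbit satisfying (10) cannot be bounded. If it turned infinitely often, it would return from arbitrarily far and be trapped in (16). Hence $d\to\infty$, $g\to0$, and $c$ tends to a positive zero of $Q$. This gives (c).

To obtain (6), fix $\beta>0$ and write $\zeta=c-c_*$. For the free front at $(c_*,b_*)$, the $b$ derivative of the solution is $-\mu_*t$, where $\mu_*$ is the value of $\mu$ there. Inserting this in the linearization of (9) gives

$$1=\frac{\mu_*}{2\sqrt\pi}\int_0^\infty s^{3/2}e^{-(1+c_*^2/4)s}\,ds .$$

Thus $\mu_*=2Kc_*$ and $\mu_*F''(c_*)=-c_*$. At $b=b_*$ a rebounding orbit lies in (16), where $g=O(\zeta^{3.8})$. It satisfies $d\zeta/dd\sim-\zeta^2/2$, so $\zeta\sim2/d$.

For $b=b_*+1/(K\Lambda^2)$ with $\Lambda\to\infty$, a front returning from afar follows this orbit over bounded distances. It then obeys

$$\frac{d\zeta}{dd}=-\frac{\zeta^2}2-\frac{2V(\xi)}{\Lambda^2}+O(|\zeta|^3+e^{-d/2})+o(\zeta^2+\Lambda^{-2}),\qquad \xi=\frac d\Lambda,\tag{21}$$

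with $V=1$. We allow any continuous $V$ for later use. This is the familiar Riccati description of slow passage through a fold [12].

Put $\zeta=(2/\Lambda)\cot\vartheta$ and start at a large fixed $d$. Then

$$\frac{d\vartheta}{d\xi}=\cos^2\vartheta+V\sin^2\vartheta+O\big(|\zeta|+\min(\Lambda^2,\zeta^{-2})\,e^{-d/2}\big)+o(1).$$

By (21), $\zeta\ge1/d$ persists until $d$ is a small fixed multiple of $\Lambda$. The errors can therefore be made arbitrarily small. Consequently $\Lambda\zeta/2\to\phi'/\phi$ up to the first positive zero of $\phi$, where

$$\phi''+V\phi=0,\qquad \phi(0)=0,\quad \phi'(0)=1.\tag{22}$$

Near such a zero, $\Lambda\zeta$ is large and negative, and $d\zeta/dd\le-\zeta^2/4$. The speed leaves the neighborhood of $c_*$ within a further distance $o(\Lambda)$. It then relaxes to $c_-$, and the front returns and repeats the excursion. For $V=1$ the zero is at $\xi=\pi$. This motion converges to the unique cycle, which proves (6) and completes Theorem 1.

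We turn to the disk. Let $\tilde v$ solve the field equation in (7) on the whole line, with $v_r/r$ replaced by $v_r/R(t)$. It is the field of a free front with speed $\tilde c=c-1/R$. As long as $|\tilde c|\le\kappa$, the maximum principle gives $0\le\tilde v_r\le2e^{-|r-R|/2}$.

Flatten $\tilde v$ to its limiting values within unit distance of $r=0$ and $r=L$. It then satisfies the boundary conditions, and solves the field equation with error $O(\mathcal E)$, where $\mathcal E=R^{-2}+e^{-d/2}$. A second use of the maximum principle gives $v-\tilde v=O(\mathcal E)$. Hence

$$\tau\tilde c=-\tilde b+\mathcal F[\tilde c]+O(\mathcal E),\qquad \tilde b=b-(\sigma-\tau)/R.$$

At a past time $t'$, the forcing in this equation differs from $-\tilde b(t)$ by $O(\mathcal E(t)e^{\gamma|t-t'|})$. By the contraction (12) on the past half-line, $y$ and $N$ differ by $O(\mathcal E)$ from their values for a free front with constant parameter $\tilde b(t)$. Define $\hat c$ by $y=Y(\hat c;\tilde b)$, using the function $Y$ at $\theta=0$. Since $d\tilde b/dt=O(R^{-2})$, equation (11) gives

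$$\frac{d\hat c}{dt}=\mu\Big[Q(\hat c)+\frac{\sigma-\tau}R\Big]+O(\mathcal E),\qquad c=\hat c+\frac1R+O(\mathcal E).\tag{23}$$

For large $d$ and $R\ge R_1(\delta)$, the right side of the first equation points inward at $\hat c=\pm\kappa/2$. This maintains the assumed speed bound. The release at $t=0$ adds a transient $O(be^{-\gamma t})$, too small to lift $\hat c$ to $c_*$. The spot therefore expands and approaches the wall with speed close to $c_-$.

Near the wall, parabolic estimates give locally uniform convergence along subsequences, as $L\to\infty$, to a solution of (2) with $b=b_*$. This solution arrives from infinity with speed $c_-$. By uniqueness in (12) on the past half-line, it is a rebounding orbit of (13), with $\zeta\sim2/d$. The same holds for every later return from a depth of order $\Lambda$.

After the rebound, (8) and (23) give (21) for $\zeta=\hat c-c_*$, with $V=z-\xi$. The lowest Dirichlet eigenvalue of $-\partial_\xi^2+\xi$ on the half-line is $z_1$. By Sturm's theorem, the solution of (22) has a positive zero exactly when $z>z_1$. In that case the front returns from depth $(\xi_z+o(1))\Lambda$, and the argument repeats indefinitely.

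If $z<z_1$, then $\phi$ is positive and eventually increasing. So $\hat c>c_*$ at some $\xi>\max(z,0)+1$. Define $R_0$ by $b-b_*=(\sigma-\tau)/R_0$, so that $R_0=L-(z+o(1))\Lambda$. At $\hat c=c_*$ the bracket in (23) equals $(\sigma-\tau)(1/R-1/R_0)$. For $R_1$ large enough, this exceeds the error term all the way down to $R=R_1$. The spot therefore shrinks monotonically to $R_1$, during a time that diverges with $L$.

For the last stage we use comparison. While the spot keeps shrinking, $v$ is at most $o(1)$ above the stationary field of the current spot in the infinite plane. The Green's function of that field is $K_0(s)/2\pi$, with $K_0$ the modified Bessel function. At distance $s$ from a point on the front, the spot subtends an angle of at least $\pi-\pi s/(2R)$. Hence

$$v(R,t)\le b+o(1)+\frac1{2R}\int_0^\infty s^2K_0(s)\,ds=b+o(1)+\frac\pi{4R}.$$

For $\delta<2/\pi$ and small $\beta$, the difference $\sigma-\pi/4$ is positive and bounded away from zero, while $b$ is small. Then

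$$\tau\dot R\le b+o(1)-\frac{\sigma-\pi/4}{R}$$

stays below a negative constant for $R\le R_1$. The spot vanishes in finite time, which completes Theorem 2.

The sequence of rest, breathing and rebound proposed in [1] is thus the complete dynamics of surviving fronts near the Ising-Bloch point. There is no hysteresis between rest and breathing, and no secondary bifurcation of the cycle. The linear growth of the squared amplitude and the change from sinusoidal to relaxation oscillations, both seen in the experiment, follow from the model.

Two points of the quasistatic picture need correction. Its onset condition reads $\beta_H=b/2$ in our units, whereas (5) has the opposite sign. Breathing therefore begins before the pitchfork, as is known for pulses [3,9]. In addition, collapse need not signal that the front bifurcation has been crossed. By (8) it can occur while only one planar front exists.

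Our theorems concern the sharp-front equations (2) and (7). We have not proved them for fronts of finite width, and the size of the parameter neighborhood is not estimated. Theorem 1 holds for every $\delta$. Theorem 2 assumes circular symmetry and $\delta<1$. For $\delta>1$ the curvature term in (23) changes sign and opposes shrinking, consistent with the rebound of small spots found in [4]. Stability against noncircular perturbations is not addressed here.

---

[1] D. Haim, G. Li, Q. Ouyang, W. D. McCormick, H. L. Swinney, A. Hagberg and E. Meron, Phys. Rev. Lett. **77**, 190 (1996).

[2] H. Ikeda, M. Mimura and Y. Nishiura, Nonlinear Anal. **13**, 507 (1989); A. Hagberg and E. Meron, Nonlinearity **7**, 805 (1994).

[3] S. Koga and Y. Kuramoto, Prog. Theor. Phys. **63**, 106 (1980); Y. Nishiura and M. Mimura, SIAM J. Appl. Math. **49**, 481 (1989); Y. M. Lee, R. Schaaf and R. C. Thompson, J. Comput. Appl. Math. **52**, 305 (1994); H. Ikeda and T. Ikeda, J. Dyn. Differ. Equ. **12**, 117 (2000).

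[4] A. Hagberg, E. Meron, I. Rubinstein and B. Zaltzman, Phys. Rev. E **55**, 4450 (1997).

[5] A. Yadav and D. A. Browne, arXiv:nlin/0404046 (2004).

[6] S.-I. Ei, M. Mimura and M. Nagayama, Physica D **165**, 176 (2002); S.-I. Ei, H. Ikeda and T. Kawana, Japan J. Indust. Appl. Math. **25**, 117 (2008).

[7] R. C. McKay, T. Kolokolnikov and P. Muir, Discrete Contin. Dyn. Syst. B **17**, 2523 (2012).

[8] M. Mimura, M. Nagayama, H. Ikeda and T. Ikeda, Hiroshima Math. J. **30**, 221 (2000).

[9] K. Nishi, Y. Nishiura and T. Teramoto, arXiv:1802.08321 (2018).

[10] T. Ohta, M. Mimura and R. Kobayashi, Physica D **34**, 115 (1989).

[11] A. Vanderbauwhede and S. A. van Gils, J. Funct. Anal. **72**, 209 (1987). For nonlocal equations see G. Faye and A. Scheel, Trans. Amer. Math. Soc. **370**, 5843 (2018).

[12] R. Haberman, SIAM J. Appl. Math. **37**, 69 (1979).
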